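\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand\Ql{\bar{\mathbf Q}_\ell}
\newcommand\BF{\mathbf F}
\newcommand\BZ{\mathbf Z}
\newcommand\Bk{\mathbf k}
\newcommand\SE{\mathscr E}
\newcommand\SK{\mathscr K}
\newcommand\SL{\mathscr L}
\newcommand\SN{\mathscr N}
\newcommand\SO{\mathscr O}
\newcommand\SP{\mathscr P}
\newcommand\SZ{\mathscr Z}
\newcommand\Fg{\mathfrak g}
\newcommand\iv{^{-1}}
\newcommand\ol{\overline}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\te{\theta}
\newcommand\vf{\varphi}
\newcommand\der{_{\mathrm{der}}}
\DeclareMathOperator\IC{IC}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Spin{Spin}
\newcommand\para[1]{\par\medskip\textbf{#1.}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

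\begin{document}
\title[Generalized Green functions and Bruhat cells]
{Generalized Green functions and Bruhat cells\\ for finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lusztig's algorithm computes generalized Green functions up to one scalar for each
local system on a unipotent class. We prove a closed formula for these scalars, with one
statement and one proof for all split reductive groups in all characteristics. It gives
the Frobenius action at an element of a suitable Bruhat cell in terms of the torus part
of that element. In particular, it locates the split elements of L\"ubeck and Shoji
explicitly. The few cases on which the formula is silent are settled separately, so that
for split groups no class is left out.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a connected reductive group over a finite field $\BF_q$ of characteristic $p$,
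with Frobenius map $F$. Lusztig's algorithm \cite[V, \S24]{L2} expands the generalized Green
functions of $G^F$ in certain functions $Y_\iota$. These are indexed by the $F$-stable pairs
$\iota=(C,\SE)$ of a unipotent class and a simple equivariant local system on it. The function
$Y_\iota$ is the trace of a specific isomorphism $\psi:F^*\SE\to\SE$, which general theory
makes explicit only up to a root of unity $\gamma$. The purpose of this paper is to give a
closed formula for $\psi$ when $F$ is split.

We first recall what is known. For the ordinary Green functions of exceptional groups, the
scalars $\gamma$ were found by Springer, Shoji and Beynon--Spaltenstein \cite{BS} in good
characteristic, and by Geck \cite{G2} and L\"ubeck \cite{Lu} in bad characteristic. Classical
groups were studied by Shoji \cite{Sh}. L\"ubeck and Shoji \cite{LS} then defined split elements
for every $G$; roughly speaking, these are the elements at which all the $\gamma$ equal $1$.
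They proved that split elements exist, leaving open the class $E_7(a_4)$ of the simply connected
group of type $E_7$ with $p\ne2$. Their proof runs through the classes type by type and uses the
computed Green functions. For spin groups their split elements are defined by a recursion, and
for exceptional groups they are in most cases not written down.

We show that there is a uniform answer. Let $B=TU$ be a Borel subgroup. Lusztig attached to $C$
an element $w$ of the Weyl group for which $C\cap BwB$ is a single $B$-orbit. Let $g$ be a
rational point of this orbit, and write $g\in U\dot wtU$, where $\dot w$ is the Tits
representative and $t\in T^F$. Each $w$-invariant character $\te$ of $T^F$ defines an eigenspace
of $Z_B(g)$ in the stalk $\SE_g$. Our main result, Theorem 1.5, says that $\psi$ acts on this
eigenspace by the scalar
\[
\zeta\; i^{\,\nu(w,\te)}\,\te(t).
\]
Here $i^2=-1$, and $\nu(w,\te)$ counts the inversions $\al$ of $w$ with $\te(\al^\vee(-1))=-1$.
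The constant $\zeta$ does not depend on the class. It only records the normalization of the
cuspidal local system.

This turns the existence theorem into a construction. For example, let $G$ be simply connected,
and either of type $B,C,D$ with $p=2$, or of exceptional type with $C$ outside a list of seven
types. Then every rational element of $C\cap U\dot wU$ is split (Theorem 3.3 and 3.4). In type
$E_7$ with $q\equiv3\pmod4$, one first multiplies $\dot w$ by an explicit element of $T^F$.

The formula is empty if all the eigenspaces above vanish. This can happen only for spin groups
with $q\equiv3\pmod 4$ and for three types of classes in exceptional groups (Theorem 1.6). We
give explicit answers in these cases too. As a by-product, the class left open in \cite{LS} has a
split element exactly when $q\equiv1\pmod4$. We do not treat non-split $F$, apart from spin
groups; in that case \cite{LS} leaves no class open.

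The closest earlier work is that of Hetz \cite[\S2]{H}. He used Lusztig's elements $w$ to single
out ``good'' unipotent elements, and compared them with the split elements of \cite{BS} in good
characteristic. The use of Bruhat cells to fix unknown scalars goes back to Geck \cite{G1}. Those
arguments evaluate Hecke algebra characters, whereas ours controls the eigenvalues of Frobenius
on the cohomology of a character sheaf along every Bruhat cell. It is in the spirit of
\cite[III, \S\S13--14]{L2}. The factor $i^{\nu(w,\te)}$ imitates the Whittaker normalization of
intertwining operators, used geometrically in \cite{LY}. The pieces of Springer fibres in
Section 4 are those of \cite{DLP}. Our proof of the formula has no case distinctions, but
Lusztig's results (1.2.1), which it uses, were established case by case and partly by computer.

\par\bigskip\noindent{\bf Contents}\par\medskip\noindent
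0. \ Introduction\\
1. \ The formula\\
2. \ Frobenius eigenvalues on Bruhat cells\\
3. \ Split elements\\
4. \ Richardson classes\\
5. \ Spin groups\\
6. \ The case $E_7(a_4)$

\section{The formula}

\para{1.1}
Let $\Bk$ be an algebraic closure of $\BF_q$. From now on $F$ is split. We fix a split maximal
torus $T$ and an $F$-stable Borel subgroup $B=TU$, and write $W$ for the Weyl group. Complexes
of $\Ql$-sheaves carry an $\BF_q$-structure, and \emph{eigenvalue} means eigenvalue of Frobenius.
Cohomology and homomorphisms are taken over $\Bk$.

Let $\eta=(L,C_0,\SE_0)$ be an $F$-stable cuspidal datum, where $L\supset T$ is the Levi subgroup
of a parabolic subgroup $P=LU_P\supset B$. Fix $\vf_0:F^*\SE_0\to\SE_0$, of finite order on
rational stalks. Let $K_0$ be $\IC(\ol C_0,\SE_0)$, extended by zero to $L$. Its parabolic
induction $\ind K_0$ is the direct image, along
\[
\{(g,xP)\mid x\iv gx\in P\}\longrightarrow G,
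\]
of the complex obtained by evaluating $K_0$ at the $L$-component of $x\iv gx$. The generalized
Springer correspondence \cite{L1} gives
\begin{equation*}\tag{1.1.1}
\ind K_0\simeq\bigoplus_{\iota=(C,\SE)}V_\iota\otimes\IC(\ol C,\SE)[-2d_C](-d_C).
\end{equation*}
Here $\iota$ runs over the series of $\eta$, the $V_\iota$ are the irreducible representations of
$N_G(L)/L$, and $2d_C=\operatorname{codim}_GC-\operatorname{codim}_LC_0$.

Since $F$ acts trivially on $N_G(L)/L$, there are unique isomorphisms $\psi:F^*\SE\to\SE$ for
which (1.1.1) respects Frobenius, acting trivially on $V_\iota$. For $u\in C^F$ the induced map
$\psi_u$ of $\SE_u$ has finite order \cite[V, 24.2]{L2}, and $Y_\iota(u)=\Tr\psi_u$.

The stalk $\SE_u$ is an irreducible representation $\rho$ of $A_G(u)=Z_G(u)/Z_G^0(u)$. Its
compatibility with the action of $F$ on $A_G(u)$ determines $\psi_u$ up to the scalar $\gamma$ of
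\cite[1.5]{LS}. In turn $\psi_u$, for a single $u$, determines $Y_\iota$ on all of $C^F$. We call
$u$ \emph{split} if $\psi_u=1$ for all $F$-stable $\SE$ on $C$. This implies the condition
\cite[(1.7.2)]{LS}, and is equivalent to it when $F$ acts trivially on $A_G(u)$.

\para{1.2}
We use the following results, valid for all $p$.

\medskip\noindent(1.2.1) \emph{For each distinguished unipotent class $C$ there is an elliptic
conjugacy class of $W$ whose elements $w$ of minimal length have these properties.}
\begin{enumerate}
\item[(a)] \emph{Every unipotent class meeting $BwB$ has $C$ in its closure}
(\cite[I, 0.4, 0.6, \S4]{L3}, \cite{LX}).
\item[(b)] \emph{$C\cap BwB$ is a single orbit under conjugation by $B$} (\cite[Thm.~0.2]{L4}).
\item[(c)] \emph{If $n\in N_G(T)$ represents $w$, then $U$ acts freely on $UnU$ by conjugation}
(\cite[Thm.~3.6]{HL}).
\end{enumerate}

Any unipotent class $C$ contains a distinguished class $C_M$ of some standard Levi subgroup $M$.
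Choose $w$ in the Weyl group of $M$ as in (1.2.1) for $C_M$. We then say that $w$ is
\emph{adapted} to $C$. Let $T^w$ be the group of fixed points of $w$ on $T$. Its identity
component is $Z_M^0$, and we put $\Gamma_w=T^w/Z_M^0$.

\begin{stmt}{Lemma 1.3}
Let $w$ be adapted to $C$. Then $\ol C\cap BwB$ is a single $B$-orbit, contained in $C$.
If $g$ lies in it and $S=Z_B(g)$, the projection $B\to T$ embeds $S/S^0$ in $\Gamma_w$.
\end{stmt}

\begin{proof}
Let $Q=MU_Q\supset B$ be the standard parabolic subgroup and put $B_M=B\cap M$. Then
$BwB=(B_MwB_M)U_Q$. Fix $g\in C_M\cap B_MwB_M$.

Let $x\in\ol C\cap BwB$, with $M$-component $x_M$. Conjugating by a cocharacter of $Z_M^0$ shows
that $x_M$ lies in the closure of the class of $x$. By (a), $C_M$ lies in the closure of the
$M$-class of $x_M$. Hence $x_M$ and $x$ are in $C$.

The torus $Z_M^0$ is maximal in $Z_G(g)$, so by dimension it is maximal in $Z_G(x_M)$. Thus
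$x_M$ is conjugate to $g$ under $N_G(M)$. Its $M$-class therefore has the dimension of $C_M$, and
so equals $C_M$. By (b) we may assume $x_M=g$. Finally, $C\cap gU_Q$ is the $U_Q$-orbit of $g$ by
\cite[Lemma 1.4]{Sp} (see the proof of \cite[Lemma 4.11]{LS}).

For the second assertion, $S=Z_{B_M}(g)Z_{U_Q}(g)$. The last factor is connected, being
contracted by a cocharacter of $Z_M^0$. By (c) the first factor embeds in $T^w$, and it contains
$Z_M^0$.
\end{proof}

By Lang's theorem, this orbit has rational points.

\para{1.4}
Fix a pinning over $\BF_q$. It gives root elements $x_{\pm\al}(a)$ for simple $\al$, and
elements $\dot s_\al$, the images of
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $\dot w$ be the product of the
$\dot s$ along a reduced expression of $w$. Define $t:BwB\to T$ by $g\in U\dot w\,t(g)\,U$.

For a character $\te:T^F\to\Ql^*$ put $(w\te)(t)=\te(\dot w\iv t\dot w)$ and
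\[
\nu(w,\te)=\#\{\al>0\mid w\al<0,\ \te(\al^\vee(-1))=-1\}.
\]
Let $\SL_\te$ be the Kummer local system on $T$ (or on $B$) with trace function $\te$. Let
$\SL_{w,\te}$ be its inverse image under $t:BwB\to T$. Put $X_w=\{\te\mid w\te=\te\}$.

For $\te\in X_w$, the local system $\SL_{w,\te}$ is equivariant for conjugation by $B$. The
stabilizer of a point acts on the stalk through a character $\omega_\te$ of $T^w/(T^w)^0$.
Explicitly, fix a faithful character $\kappa$ of $\BF_q^*$ and write
\begin{equation*}\tag{1.4.1}
\te=\kappa\circ\mu,\qquad w\mu-\mu=(q-1)\xi,\qquad \mu,\xi\in X(T).
\end{equation*}
Then $\omega_\te=(\kappa\circ\xi)^{\pm1}$. The sign depends only on conventions and plays no role.
For $w$ adapted to $C$ we obtain the following.

\medskip\noindent(1.4.2) \emph{The homomorphism $\te\mapsto\omega_\te$ maps $X_w$ onto the group
of characters $\omega$ of $\Gamma_w$ with $\omega^{q-1}=1$. If $\omega_\te=1$, then $\te$ is
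trivial on $(T\cap M\der)^F$.}\medskip

For $g\in(C\cap BwB)^F$ and $\te\in X_w$, let $\SE_g[\te]$ be the subspace of $\SE_g$ on which
$S=Z_B(g)$ acts by $\omega_\te$. Fix $i\in\Ql$ with $i^2=-1$. We can now state the main result.

\begin{stmt}{Theorem 1.5}
Let $G$ be any connected reductive group with split $F$, and let $\eta$ and $\vf_0$ be as in 1.1.
There is a root of unity $\zeta_\eta$ with the following property. Let $(C,\SE)$ belong to the
series of $\eta$, let $w$ be adapted to $C$, and let $g\in(C\cap BwB)^F$ and $\te\in X_w$. Then
\begin{equation*}\tag{1.5.1}
\psi_g=\zeta_\eta\; i^{\,\nu(w,\te)}\,\te(t(g))\qquad\text{on }\SE_g[\te].
\end{equation*}
For the Springer series $\zeta_\eta=1$. In general, if some $\SE_g[\te]$ is non-zero, then the
same is true for the pair $(C_0,\SE_0)$ of the group $L\der$, and $\zeta_\eta$ is given by
{\rm(1.5.1)} for that pair, with $\psi=\vf_0$.
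\end{stmt}

One non-zero space $\SE_g[\te]$ suffices to determine $\gamma$, and hence $Y_\iota$. If the
exponent of $\Gamma_w$ divides $q-1$, these spaces span $\SE_g$ by Lemma 1.3 and (1.4.2). In that
case
\[
Y_\iota(g)=\zeta_\eta\sum_\te\dim\SE_g[\te]\; i^{\,\nu(w,\te)}\,\te(t(g)),
\]
with one $\te$ for each character of $S/S^0$.

The determination of the $Y_\iota$ reduces to simply connected almost simple groups
\cite[I, \S1]{Sh}. For these the picture is completed as follows. We use Bala--Carter labels.
In \cite{LS}, the classes $E_7(a_4)$, $E_8(b_4)$ and $E_8(b_6)$ are called $D_6(a_1)+A_1$,
$E_7(a_1)+A_1$ and $D_8(a_3)$.

\begin{stmt}{Theorem 1.6}
Let $G$ be simply connected and almost simple, with split $F$, and let $\iota=(C,\SE)$ be
$F$-stable. Then some $\SE_g[\te]$ is non-zero, so that {\rm(1.5.1)} determines $Y_\iota$, except
possibly in the following cases.
\begin{enumerate}
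\item[(a)] $G$ is a spin group, $q\equiv3\pmod4$, and $\SE$ does not come from the special
orthogonal group. Here $Y_\iota$ is given by Theorem 5.3.
\item[(b)] $C=E_7(a_4)$ in $E_7$ or $E_8$, and $p\ne2$. Here $Y_\iota$ is given by Theorem 6.2.
\item[(c)] $C=G_2(a_1)$ or $E_8(b_6)$, $p\ne3$, and $\SE$ has rank $2$. Here $\psi_u=1$ whenever
$F$ acts trivially on $A_G(u)\simeq\mathfrak S_3$.
\end{enumerate}
\end{stmt}

\section{Frobenius eigenvalues on Bruhat cells}

\para{2.1}
Put $\SN=N_G(T)^F$. For $\jmath=\pm i$ we extend $\te$ to a function on $\SN$ by
\[
\te^\jmath(\dot wt)=\jmath^{\,\nu(w,\te)}\te(t)\qquad(w\in W,\ t\in T^F).
\]
If $n,m\in\SN$ and $m$ represents $z\in W$, then
\begin{equation*}\tag{2.1.1}
\te^\jmath(nm)=(z\te)^\jmath(n)\,\te^\jmath(m).
\end{equation*}
Indeed, the set of $m$ for which this holds for all $n$ and $\te$ is closed under products and
contains $T^F$. So we may take $m=\dot s$ with $s=s_\al$ simple, and $n=\dot w$. If $ws>w$, the
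assertion is the identity $\nu(ws,\te)=\nu(w,s\te)+\nu(s,\te)$. If $w=ys>y$, then
$\dot w\dot s=\dot y\,\al^\vee(-1)$. The same identity then reduces (2.1.1) to
$\jmath^{2\nu(s,\te)}=\te(\al^\vee(-1))$, which is clear.

Applying (2.1.1) to $\dot zn\dot z\iv$ and to $\dot z\dot z\iv$, we get
\begin{equation*}\tag{2.1.2}
\te^\jmath(\dot zn\dot z\iv)=(z\iv\te)^\jmath(n)\qquad\text{if $n$ fixes }z\iv\te.
\end{equation*}

\para{2.2}
We write inverse images as if complexes were functions, and $\int$ for direct images with compact
support. The sign $\sim$ means isomorphic up to shift and integral Tate twist. Base change and
the K\"unneth formula are used without comment.

A \emph{$\te$-complex} is a complex $H$ on $G$ with $H(ugb)\simeq H(g)\otimes\SL_\te(b)$ on
$U\times G\times B$. Its restriction to $BwB$ is then $H(\dot w)\otimes\SL_{w,\te}$. We call $H$
\emph{$\jmath$-normal with constant $\la$} if, for every $n\in\SN$, the eigenvalues on the stalk
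$H(n)$ lie in $\la\,\te^\jmath(n)q^{\BZ}$. For $m\in\SN$ put
\[
H^m(x)=\int_{u\in U}H(xum).
\]
If $m$ represents $z$, this is a $z\te$-complex.

\begin{stmt}{Lemma 2.3}
If the $\te$-complex $H$ is $\jmath$-normal with constant $\la$, then $H^m$ is $\jmath$-normal
with constant $\la\te^\jmath(m)$. Equivalently, the eigenvalues on $H^m(n)$ lie in
$\la\te^\jmath(nm)q^{\BZ}$ for all $n\in\SN$.
\end{stmt}

\begin{proof}
The two statements are equivalent by (2.1.1), and they are clear for $m\in T^F$.

Let $s=s_\al$ be simple, and write $U=U_\al U^\al$, where $U^\al$ is the unipotent radical of the
minimal parabolic subgroup $P_s$. If $m$ represents $z$ and $sz>z$, then $m\iv U_\al m\subset U$.
Since $\dot s$ normalizes $U^\al$, it follows that $(H^m)^{\dot s}\sim H^{\dot sm}$. By induction
we may therefore assume $m=\dot s$. Then
\[
H^{\dot s}(n)\sim\int_{a\in\Bk}H(nx_\al(a)\dot s).
\]

Let $n$ represent $y$. If $y\al>0$, the integrand is constant and equal to $H(n\dot s)$, and we
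are done. Suppose $y\al<0$. The point $a=0$ contributes $H(n\dot s)$. For $a\ne0$ we have
\[
x_\al(a)\dot s=x_{-\al}(a\iv)\,\al^\vee(-a)\,x_\al(-a\iv),
\]
and $n$ conjugates $x_{-\al}(a\iv)$ into $U$. So the open part contributes
\[
H(n)\otimes\int_{a\ne0}\SL_\te(\al^\vee(-a)).
\]
This vanishes unless $\te\circ\al^\vee=1$. In that case the integral has eigenvalues $1$ and $q$,
and $\te^\jmath(n\dot s)=\te^\jmath(n)$ by (2.1.1).
\end{proof}

\para{2.4}
Let $\Delta_{w,\te}$ be the extension by zero of $\SL_{w,\te}$, with its Frobenius multiplied by
$(-i)^{\nu(w,\te)}$. It is a $\te$-complex, $(-i)$-normal with constant $1$. Put
$\langle K,H\rangle=H^*_c(G,K\otimes H)$. We say that a complex $K$ \emph{has type $\zeta$} if the
eigenvalues on $\langle K,\Delta_{w,\te}\rangle$ lie in $\zeta q^{\BZ}$ for all $w$ and $\te$.
Tate twists and direct summands of $K$ then have the same type.

If $K$ is equivariant for conjugation, then
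\begin{equation*}\tag{2.4.1}
\langle K,\Delta_{w,\te}\rangle=0\qquad\text{unless }w\te=\te.
\end{equation*}
To see this, pull $K\otimes\Delta_{w,\te}$ back along the conjugation map $T\times G\to G$. This
gives
\[
H_c^*(T)\otimes\langle K,\Delta_{w,\te}\rangle\simeq
H^*_c(T,\SL_{w\te\cdot\te\iv})\otimes\langle K,\Delta_{w,\te}\rangle,
\]
and the right side is zero if $w\te\ne\te$.

\begin{stmt}{Proposition 2.5}
Let $A$ be a character sheaf with an $\BF_q$-structure, in the series of a Kummer local system
$\SL$ on $T$. Then $A$ has a type. Moreover $\langle A,\Delta_{w,\te}\rangle=0$ unless
$\SL_{\te\iv}$ is $W$-conjugate to $\SL$.
\end{stmt}

\begin{proof}
Suppose first that $\SL=\SL_{\te_1}$ for a character $\te_1$ of $T^F$. By the definition of
character sheaves (\cite[I, 2.4--2.10]{L2}, in the form given in \cite{MS}), a shift of $A$ is a
summand over $\Bk$ of a complex $\ch(H_r)$ of the following kind.

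Start with $H_0=\SL$ on $B$, and choose simple reflections $s_1,\dots,s_r$ whose product fixes
$\SL$. If $H_{j-1}$ is a $\vartheta$-complex and $s_j=s=s_\al$, put
\[
H_j(x)=\int_{yB\in P_s/B}H_{j-1}(xy)\otimes\SK(y\iv).
\]
Here $\SK$ is the intersection cohomology extension to $P_s$ of $\SL_{s,s\vartheta}$, normalized
to have eigenvalue $1$ at $\dot s\iv$. It is the extension by zero if
$\vartheta\circ\al^\vee\ne1$. Otherwise it is a local system on $P_s$, constant on the image of
$SL_2$. The $\te_1$-complex $H_r$ is equivariant for conjugation by $B$, and
\[
\ch(H_r)(g)=\int_{xB\in G/B}H_r(x\iv gx).
\]

The open cell of $P_s/B$ contributes $H_{j-1}^{\dot s}$ to $H_j$, up to $\sim$. The remaining
point contributes $0$ if $\vartheta\circ\al^\vee\ne1$. Otherwise it contributes $H_{j-1}$, and
then $s\vartheta=\vartheta$ and $\vartheta^i(\dot s)=1$. By Lemma 2.3 and induction, $H_r$ is
$i$-normal with some constant $\la$. By equivariance, $H_r(\dot y)=0$ unless $y\te_1=\te_1$.

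We show that $\ch(H_r)$ has type $\la$. Let $H=\Delta_{w,\te}$, and cut $G/B$ into its Bruhat
cells. As $H$ is invariant under conjugation by $U$, the cell of $z$ contributes
\[
\int_{h\in G}H_r(h)\otimes H(\dot zh\dot z\iv)
\]
to $\langle\ch(H_r),H\rangle$, up to $\sim$. Next cut $G$ into the cells $ByB$, and write
$h=u\dot ytu'$ with $u,u'\in U$ and $t\in T$. Put $\te'=z\iv\te$. The piece indexed by $(z,y)$
contributes, up to $\sim$,
\[
H_r(\dot y)\otimes\int_T\SL_{\te_1\te'}\otimes\bigl(H^{\dot z\iv}\bigr)^{\dot y}(\dot z).
\]

This is zero unless $\te'=\te_1\iv$ and $y\te_1=\te_1$. In that case the first factor has
eigenvalues in $\la\,i^{\nu(y,\te_1)}q^{\BZ}$. The second has eigenvalues in $q^{\BZ}$, because
$T$ is split. By Lemma 2.3, applied twice, and by (2.1.2), the third has eigenvalues in
\[
\te^{-i}(\dot z\dot y\dot z\iv)\,q^{\BZ}=(-i)^{\nu(y,\te_1)}q^{\BZ}.
\]
Hence $\ch(H_r)$ has type $\la$. We have also proved the vanishing statement for $\ch(H_r)$, and
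so for $A$.

By the decomposition theorem, $\ch(H_r)$ is over $\Bk$ a direct sum of shifted simple perverse
sheaves. So the spectral sequence that computes $\langle\ch(H_r),H\rangle$ from its perverse
cohomology degenerates. Some perverse cohomology sheaf has a non-zero $A$-isotypic part
$V\otimes A$, which is stable under Frobenius. If $\beta$ is an eigenvalue on $V$, it follows that
$A$ has type $\la/\beta$.

Finally, suppose that $\SL$ is not of the form $\SL_{\te_1}$. Then neither is any $W$-conjugate of
$\SL$. The vanishing statement, applied over a finite extension of $\BF_q$, shows that all
$\langle A,\Delta_{w,\te}\rangle$ are zero. So $A$ has every type.
\end{proof}

\begin{stmt}{Proposition 2.6}
If $K_0$ has type $\zeta$ on $L$, then $\ind K_0$ has type $\zeta$ on $G$. If all
$\langle K_0,\Delta_{y,\te'}\rangle$ vanish, so do all $\langle\ind K_0,\Delta_{w,\te}\rangle$.
\end{stmt}

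\begin{proof}
Let $H=\Delta_{w,\te}$. Cut $G/P$ into the cells $U\dot zP/P$, where $z$ has minimal length in its
coset modulo the Weyl group of $L$. Up to $\sim$, the cell of $z$ contributes
$\langle K_0,H'\rangle$ to $\langle\ind K_0,H\rangle$, where
\[
H'(l)=\int_{u\in U_P}H(\dot zlu\dot z\iv)\qquad(l\in L).
\]
Since $\dot z(U\cap L)\dot z\iv\subset U$, we have $H'(l)\sim H^{\dot z\iv}(\dot zl)$, and $H'$ is a
$\te'$-complex on $L$ with $\te'=z\iv\te$.

By (2.4.1), only the Bruhat cells of $L$ indexed by elements $y$ with $y\te'=\te'$ contribute. For
such $y$, Lemma 2.3 and (2.1.2) show that the eigenvalues on $H'(\dot y)$ lie in
$(-i)^{\nu(y,\te')}q^{\BZ}$. On this cell $H'$ is thus $\Delta_{y,\te'}$ tensored with a constant
complex whose eigenvalues are powers of $q$. Both assertions follow.
\end{proof}

\para{2.7}
We prove Theorem 1.5. The complex $K_0$ is supported on $L\der$. Up to shift it is a cuspidal
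admissible complex there, and hence a character sheaf, for every $p$ (\cite[V, 23.1]{L2},
\cite[Thm.~2]{O}). By Proposition 2.5 it has a type $\zeta$ on $L\der$. It has the same type on
$L$, since each $\Delta_{y,\te}$ restricts to a complex of the same kind on $L\der$. For $L=T$ we
can take $\zeta=1$. By Proposition 2.6 and (1.1.1), every $\IC(\ol C,\SE)$ in the series has type
$\zeta$.

Let $w$, $g$ and $\te$ be as in the theorem. By Lemma 1.3,
$\langle\IC(\ol C,\SE),\Delta_{w,\te\iv}\rangle$ is the cohomology of the $B$-orbit of $g$, with
coefficients in an equivariant local system. Its top degree part is a Tate twist of the space of
$S$-coinvariants of $\SE_g\otimes(\SL_{w,\te\iv})_g$. This space is $\SE_g[\te]$, with Frobenius
acting as
\[
(-i)^{\nu(w,\te)}\,\te(t(g))\iv\,\psi_g .
\]
This operator has finite order, and its eigenvalues lie in $\zeta q^{\BZ}$. If $\SE_g[\te]\ne0$,
the coset $\zeta q^{\BZ}$ therefore contains a root of unity $\zeta_\eta$. It is necessarily
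unique, and (1.5.1) follows.

It remains to prove the last assertion. Suppose some $\SE_g[\te]\ne0$. By Proposition 2.6, some
$\langle K_0,\Delta_{y,\te'}\rangle$ is non-zero. Now work in $L\der$, with $w_0$ adapted to $C_0$
and $g_0$ a rational point of the corresponding orbit. Over a finite extension of $\BF_q$ there
is, by Lemma 1.3 and (1.4.2), a character $\te''$ with $(\SE_0)_{g_0}[\te'']\ne0$. By
Proposition 2.5, $\SL_{\te''\iv}$ is conjugate to $\SL_{\te'}$, so it comes from a character over
$\BF_q$. The argument above then applies in $L\der$, with the same $\zeta$. \qed

\section{Split elements}

\para{3.1}
In this section $G$ is simply connected and almost simple. Let $w$ and $M$ be as in 1.2, and put
$T'=T\cap M\der$. Let $\delta(w)$ be $\det(1-w)$ on the root lattice of $M$, divided by the index
of connection of $M$. The index of $Z_M$ in $T^w$ is the prime-to-$p$ part of $\delta(w)$.

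We call $C$ \emph{primitive} if $\delta(w)$ is a power of $p$, possibly $1$. Then
$T^w=Z_M=Z_GZ_M^0$, so that $\Gamma_w$ is a quotient of $Z_G$.

\begin{stmt}{Proposition 3.2}
Let $C$ be primitive and let $t\in T'^F$. Then $C\cap U\dot wtU$ has rational points $g$. For each
$F$-stable $\SE$ on $C$, the map $\psi_g$ is the scalar $\zeta_\eta i^{\nu(w,\te)}\te(t)$, where
$\te\in X_w$ is such that $\omega_\te$ gives the central character of $\SE$.
\end{stmt}

\begin{proof}
Conjugation by $x\in T$ multiplies $t(g)$ by $w\iv(x)x\iv$, and these elements fill $T'$. By
Lemma 1.3, $C\cap U\dot wtU$ is therefore an orbit of $T^wU$, and hence of the connected group
$Z_M^0U$. So it has rational points.

Since $S\supset Z_G$, we have $S/S^0=\Gamma_w$. This group acts on $\SE_g$ by the central character
$\chi$, and $\chi^q=\chi$. By (1.4.2), $\SE_g=\SE_g[\te]$, and Theorem 1.5 applies.
\end{proof}

Multiplying $\vf_0$ by a root of unity multiplies $\zeta_\eta$ by the same number. We now choose
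the $\vf_0$ so that $\zeta_\eta=1$, with one exception: if $G$ is of type $E_7$,
$q\equiv3\pmod 4$ and $\eta$ has non-trivial central character, we take $\zeta_\eta=i$.

\begin{stmt}{Theorem 3.3}
Assume that $G$ is of exceptional type or that $p=2$, and let $C$ be primitive.
\begin{enumerate}
\item[(i)] Unless $G$ is of type $E_7$, $q\equiv3\pmod4$ and $\Gamma_w\ne1$, every element of the
non-empty set $(C\cap U\dot wU)^F$ is split.
\item[(ii)] In the excluded case, choose $\te\in X_w$ with $\omega_\te\ne1$. Then $\nu=\nu(w,\te)$
is odd, and $g\in(C\cap BwB)^F$ is split if and only if $\te(t(g))=(-1)^{(\nu+1)/2}$. One can take
$t(g)=1$ or $t(g)=\al^\vee(-1)$, with $\al$ a simple root of $M$.
\end{enumerate}
\end{stmt}

\begin{proof}
By (1.4.2), the order of $\te$ on $T'^F$ divides $|\Gamma_w|$. In (i), either this order is odd, or
it is $2$ and $-1$ is a square in $\BF_q$. In both cases $\nu(w,\te)=0$, and Proposition 3.2
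applies.

In (ii), let $2\rho^\vee$ be the sum of the positive coroots. The coroots of the inversions of $w$
add up to $\rho^\vee-w\iv\rho^\vee$. With the notation of (1.4.1),
\[
(-1)^\nu=(-1)^{\langle\mu-w\mu,\rho^\vee\rangle}=\omega_\te(z)^{(q-1)/2},
\qquad z=(2\rho^\vee)(-1).
\]
In type $E_7$ the element $z$ generates $Z_G$. So $\nu$ is odd, and the criterion follows from
Proposition 3.2. Finally, $\te$ has order $2$ on $T'^F$ and $-1$ is not a square. Hence
$\te(\al^\vee(-1))=-1$ for some simple root $\al$ of $M$.
\end{proof}

\para{3.4}
We list the classes which are not primitive, using the description of $w$ in
\cite[II, \S\S1--2]{L3}. In type $A$ the element $w$ is a Coxeter element, and $\delta(w)=1$. In
types $B,C,D$ the number $\delta(w)$ is a power of $2$, so for $p=2$ all classes are primitive.

Let $G$ be of exceptional type. For $p\ne2$, the distinguished classes in the Levi factors $B_2$,
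$B_3$ are regular. Those in the factors $D_n$ ($n\le7$) have two Jordan blocks, and $w$ has two
negative cycles. In all these cases $\delta(w)=1$. For the other factors, the tables give the
following cases with $\delta(w)\ne1$, where $w$ has Carter's label.
\begin{equation*}\tag{3.4.1}
\begin{array}{c|ccccccc}
C&C_3(a_1)&F_4(a_1)&F_4(a_3)&E_8(b_4)&E_7(a_4)&G_2(a_1)&E_8(b_6)\\\hline
w&B_2+A_1&B_4&D_4(a_1)&D_8&A_7&A_2&A_8\\
\delta(w)&2&2&4&4&4&3&9
\end{array}
\end{equation*}

Some classes are distinguished only in bad characteristic. They are primitive with three
exceptions: $w=A_1+\tilde A_1$ in $G_2$ with $p=3$, $w=A_2+\tilde A_2$ in $F_4$ with $p=2$, and
$w=D_8(a_3)$ in $E_8$ with $p=3$. In these three cases $A_G(u)=1$ (see the tables of \cite{Sp}).
By (1.5.1) with $\te=1$, all their rational elements are split.

\para{3.5}
We prove Theorem 1.6, apart from the formulas of Sections 5 and 6. Primitive classes are covered by
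Proposition 3.2, and the three classes just mentioned are covered by $\te=1$.

Let $G$ be classical and $p\ne2$. For symplectic and special orthogonal groups, $\Gamma_w$ has
exponent at most $2$, so the spaces $\SE_g[\te]$ span $\SE_g$. This also covers the local systems on
a spin group that come from the special orthogonal group. For the spin group itself the exponent
divides $4$, and the same argument works when $q\equiv1\pmod4$. This leaves (a).

Consider the first four classes of (3.4.1), with $p\ne2$. For the first two, $|\Gamma_w|=2$. For
the next two, $w^2=-1$ and $w^7=-1$ respectively. So $\Gamma_w$ has exponent $2$, and again the
$\SE_g[\te]$ span $\SE_g$. The fifth class is case (b).

For the last two classes, with $p\ne3$, the group $\Gamma_w$ is a $3$-group and
$A_G(u)\simeq\mathfrak S_3$. Hence $\SE_g=\SE_g[1]$ if $\SE$ has rank $1$. The local system of
rank $2$ lies in the Springer series, and its scalar is known (see \cite[4.6, 4.7]{LS}). It can be
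found directly as follows.

Let $F$ act trivially on $A_G(u)$. Up to Tate twist, the top cohomology of the Springer fibre of
$u$ is the permutation module on its irreducible components. Frobenius acts on each isotypic part
by the corresponding scalar $\psi_u$. This scalar is $1$ on the invariants, so $F$ preserves each
$\mathfrak S_3$-orbit of components. An orbit whose permutation module contains the representation
of degree $2$ has three or six elements. On an orbit of size three, $F$ commutes with
$\mathfrak S_3$ and so acts trivially. On an orbit of size six, $F$ is right translation by an
element which is scalar in that representation, so again it acts trivially. This proves (c).

\section{Richardson classes}

\para{4.1}
The remaining cases are handled by a second test for $\psi$. Let $R=G_0U_R$ be an $F$-stable
parabolic subgroup with Richardson class $C$, and put $\SO=C\cap U_R$. By \cite{LSp1}, $\SO$ is an
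$R$-orbit, $\dim Z_G(u)=\dim G_0$, and $Z_G^0(u)\subset R$ for $u\in\SO$. We assume that
$Z_G(u)\subset R$.

Let $P'=L'U_{P'}$ be conjugate to $P=LU_P$ by an element of $G^F$. We use that element to carry
$C_0$, $\SE_0$ and $\vf_0$ to $L'$, and write $C_0'$ for the image of $C_0$. We assume that $L'$ and
$G_0$ share a maximal torus, and that $C_0'$ is the Richardson class of the parabolic subgroup
$R\cap L'$ of $L'$. Put $\SZ=\SO\cap C_0'U_{P'}$. This is an open subset of $U_R\cap P'$, and we
pull $\SE_0$ back to it along the projection to $L'$.

\begin{stmt}{Lemma 4.2}
Let $\SE$ be a simple equivariant local system on $C$, and let $f:\SE_0|_\SZ\to\SE|_\SZ$ be a
non-zero homomorphism. Then $(C,\SE)$ belongs to the series of $\eta$, and $f$ intertwines $\vf_0$
with $\psi$.
\end{stmt}

\begin{proof}
Put $d=d_C$. Consider the smooth variety $\widetilde\SO=R\times^{R\cap P'}\SZ$ and the natural map
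$\pi:\widetilde\SO\to\SO$. Let $\dot\SE_0$ be the equivariant extension of $\SE_0|_\SZ$ to
$\widetilde\SO$. The map $\pi$ is equivariant onto an orbit, and its fibres have dimension
\[
\dim G_0/(G_0\cap P')=\tfrac12\bigl(\dim G_0-\dim(G_0\cap L')\bigr)=d.
\]

The fibre over $x$ is locally closed in $\SP_x=\{yP'\mid y\iv xy\in C_0'U_{P'}\}$. This variety has
dimension at most $d$, and $H^{2d}_c(\SP_x,\dot\SE_0)$ is the stalk $\mathscr H^{2d}_x(\ind K_0)$
(see \cite[2.5]{LS}). By (1.1.1), $R^{2d}\pi_!\dot\SE_0(d)$ is therefore a subquotient, over
$\BF_q$, of a sum of local systems of the series, restricted to $\SO$, each with its $\psi$.

Since $Z_G(u)\subset R$, the simple equivariant local systems on $C$ remain simple and pairwise
non-isomorphic on $\SO$. Hence $\Hom(R^{2d}\pi_!\dot\SE_0(d),\SE|_\SO)$ vanishes unless $\SE$ is in
the series, and then Frobenius acts on it trivially. By Poincar\'e duality on $\SO$ and
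$\widetilde\SO$, this space is $\Hom(\dot\SE_0,\pi^*\SE)$. As $R\cap P'$ is connected, it equals
$\Hom(\SE_0|_\SZ,\SE|_\SZ)$.
\end{proof}

\para{4.3}
We also need the following consequence of \cite[Lemmas 1.15 and 4.11]{LS}. Let $M$ be an $F$-stable
Levi subgroup of an $F$-stable parabolic subgroup, and let $u\in M^F$ be unipotent. Assume that $F$
acts trivially on $A_G(u)$, which contains $A_M(u)$. If $\rho'$ occurs in the restriction of $\rho$
to $A_M(u)$, then $(u,\rho')$ and $(u,\rho)$ have the same cuspidal datum, and the scalars $\psi_u$
for $M$ and for $G$ coincide.

\section{Spin groups}

\para{5.1}
Let $G=\Spin(V)$ with $p\ne2$, and let $\varepsilon$ generate the kernel of $G\to SO(V)$. Let $\chi$
be an $F$-stable character of $Z_G$ with $\chi(\varepsilon)=-1$. We recall some facts from
\cite[\S14]{L1} and \cite[\S4]{LSp2}.

If a class $C$ carries a simple local system $\SE$ with central character $\chi$, then $\SE$ is
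unique, and the odd parts $\la_j$ of the Jordan type of $C$ are distinct. The group $A_G(u)$ is
generated by $\varepsilon$ and the products $x_jx_l$. Here $x_j$ is the Clifford product of an
orthonormal basis of the odd Jordan block $V_j$. The cuspidal data have $L$ of type
$GL_2^m\times SO(V_0)$. The class $C_0$ is regular in each $GL_2$, and has type $(1,5,9,\dots)$ or
$(3,7,11,\dots)$ on $V_0$.

A class without odd parts is primitive, so we assume that there is an odd part. Let $e$ be the
Cayley transform of $u$. We choose $u\in C^F$ such that
\[
V=(E''\oplus E''^*)\oplus\bigoplus_jV_j
\]
over $\BF_q$. Here $E''$ and $E''^*$ are dual isotropic sums of even Jordan blocks. The $V_j$ are
orthogonal to them and to each other, and have rational generators $v_j$ with
\begin{equation*}\tag{5.1.1}
(v_j,e^kv_j)=\begin{cases}c&\text{if }k=\la_j-1,\\0&\text{otherwise,}\end{cases}
\end{equation*}
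for one and the same $c\in\BF_q^*$.

Such a $u$ exists. Indeed, modulo squares each $V_j$ has determinant $c$, and $E''\oplus E''^*$ has
determinant $1$. If $\dim V$ is odd, take $c=\det V$. If $\dim V$ is even, the $F$-stability of
$\chi$ says that $\det V$ is a square, and any $c$ will do.

Since $F(x_j)=\pm x_j$, with sign the quadratic character of $c$, the map $F$ acts trivially on
$A_G(u)$. So $\psi_u$ is a scalar.

\para{5.2}
We build a rational $e$-stable isotropic flag with successive quotients of dimension $2$. At each
step we choose an isotropic subspace $E$ on which $e$ has a single Jordan block of even size. We
filter $E$ by the subspaces $e^{2k}E$, and continue in $E^\perp/E$.
\begin{enumerate}
\item[(a)] First take for $E$ the Jordan blocks of $E''$, one after another.
\item[(b)] As long as there are consecutive parts $\la_j=2a+1>\la_l=2b+1$ with $a-b$ odd, take
$E=\Bk[e](e^{a-b}v_j\pm v_l)$. By (5.1.1) it is isotropic, of dimension $a+b+1$. Passing to
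$E^\perp/E$ removes the two blocks.
\item[(c)] Now all parts are congruent modulo $4$. As long as there is a part $\la_j=2a+1>4$ such
that $\la_j-4$ is not a part, take $E=\langle e^{2a-1}v_j,e^{2a}v_j\rangle$. Passing to $E^\perp/E$
replaces $\la_j$ by $\la_j-4$ and $v_j$ by $e^2v_j$, and preserves (5.1.1).
\end{enumerate}
The steps (b) and (c) are modelled on the operations (IV) and (I) of \cite[\S4]{LSp2}, recalled in
\cite[3.8]{LS}.

Let $P'=L'U_{P'}$ be the stabilizer of the flag, and let $u'$ be the $L'$-component of $u$. The
process stops at a cuspidal Jordan type, so the class of $u'$ carries a cuspidal local system
$\SE_0$ with central character $\chi$. If $V_0=0$, this requires a choice: the two signs in the last
step (b) give the two conjugacy classes of such parabolic subgroups, and we take the one belonging
to $\chi$. All other signs are arbitrary.

\begin{stmt}{Theorem 5.3}
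The pair $\iota=(C,\SE)$ belongs to the series of $\SE_0$. The scalar $\psi_u$ equals the scalar by
which $\vf_0$ acts on the stalk of $\SE_0$ at $u'$. Thus
\[
Y_\iota(u)=\frac{\operatorname{rank}\SE}{\operatorname{rank}\SE_0}\,\Tr\bigl(\vf_0,(\SE_0)_{u'}\bigr).
\]
\end{stmt}

\begin{proof}
The map $\vf_0$ is scalar at $u'$, because (5.1.1) holds on $V_0$. Let $M$ be the Levi subgroup
stabilizing the Jordan blocks of $E''$ and their duals. Then $u$ is distinguished in $M$, and
$A_M(u)=A_G(u)$. By 4.3 we may work in $M$, and we replace $P'$ by $P'\cap M$.

Grade $V$ by giving $e^kv_j$ the degree $2k+1-\la_j$, and likewise on the even blocks. Let
$R=G_0U_R$ be the associated parabolic subgroup of $M$, and let $\mathfrak m_2$ be the degree $2$
part of $\Lie M$. Our flag is graded, so we may choose $L'$ to contain the grading cocharacter.
Modulo the centre of $L'$, the grading of $L'$ is the one attached to $u'$. So the assumptions of 4.1
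hold, and $u\in\SZ$. Under the Cayley transform, both $\SE|_\SZ$ and $\SE_0|_\SZ$ are pulled back
from an open subset of $\mathfrak m_2\cap\Lie P'$.

We claim that our flag is isolated among the graded $e$-stable flags with the same graded
dimensions. In a nearby flag, each subspace $E$ is still a single Jordan block. It is generated by a
vector $y$ of the same degree as before, and it determines its own filtration.
\begin{itemize}
\item In (a) there is no choice, since we work in $M$.
\item In (b), $y$ has degree $-2b$ and is killed by $e^{a+b+1}$. As the two parts are consecutive,
$y$ is a combination of $e^{a-b}v_j$ and $v_l$. Isotropy leaves two lines.
\item In (c), $y$ has degree $2a-2$ and $e^2y=0$. As $\la_j-2$ is not a part, $y$ is a multiple of
$e^{2a-1}v_j$.
\end{itemize}
This proves the claim.

It follows that the $(G_0\cap P')$-orbit of $e$ is open in $\mathfrak m_2\cap\Lie P'$. Therefore
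\[
\Hom(\SE_0|_\SZ,\SE|_\SZ)=\Hom_{A'}\bigl((\SE_0)_{u'},\SE_u\bigr),
\]
where $A'\subset A_M(u)$ is the component group of the stabilizer of $e$ in $G_0\cap P'$. The
representation of $A_M(u)$ induced from $(\SE_0)_{u'}$ has central character $\chi$, so it is a
multiple of $\SE_u$. Hence this space is non-zero. The theorem follows from Lemma 4.2, evaluated at
$u$.
\end{proof}

\para{Remark 5.4}
Sections 4 and 5 use only that $F$ acts trivially on $N_G(L)/L$, and not that $F$ is split. For the
series of 5.1 this holds for non-split $F$ as well, because $V_0\ne0$ in that case. So Theorem 5.3 is
also valid for the non-split spin groups.

\section{The case $E_7(a_4)$}

\para{6.1}
Let $G$ be simply connected of type $E_7$ with $p\ne2$. We number the simple roots as in Bourbaki.
Let $R=G_0U_R$ be the standard parabolic subgroup whose Levi subgroup has the simple roots
$\al_2,\al_3,\al_5,\al_6$. Then $\dim G_0=17$, the Richardson class $C$ is $E_7(a_4)$, and
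$A_G(u)\simeq(\BZ/2)^2$.

The $G_0$-module $\Fg_2=U_R/[U_R,U_R]$ has dimension $17$. We give it coordinates $a_j$, $m_{jkl}$,
$v_l$, where $j,k\in\{1,2\}$ and $l\in\{1,2,3\}$. With
$(\sigma_1,\sigma_2,\sigma_3)=(0,\al_5,\al_5+\al_6)$, they belong to the roots
\begin{gather*}
a_1:\ \al_1+\al_3,\qquad a_2:\ \al_1,\qquad v_l:\ \al_5+\al_6+\al_7-\sigma_l,\\
m_{jkl}:\ \al_4+(j-1)\al_3+(k-1)\al_2+\sigma_l .
\end{gather*}
We scale them so that $[G_0,G_0]=SL_2\times SL_2\times SL_3$ acts on $m$ as on a tensor, on $a$
dually to the index $j$, and on $v$ dually to the index $l$.

For $y\in\Bk^3$ let $m(y)$ be the $2\times2$ matrix $(\sum_lm_{jkl}y_l)_{j,k}$. Put $Q(y)=\det m(y)$,
and let $Q(y,y')=Q(y+y')-Q(y)-Q(y')$. Put $b_k=(\sum_ja_jm_{jkl})_l\in\Bk^3$, and define
\[
f_1=\operatorname{disc}Q,\qquad f_2=Q(v),\qquad f_3=Q(v,b_1\times b_2).
\]
The discriminant is normalized to be $rs^2$ for the form $ry_1^2-sy_2y_3$. These polynomials are
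semi-invariants of $G_0$. Their degrees in $(a,m,v)$ are $(0,6,0)$, $(0,2,2)$ and $(2,4,1)$. So, in
terms of fundamental weights, their weights are
\[
-3\varpi_1+2\varpi_4-2\varpi_7,\qquad-\varpi_1+2\varpi_7,\qquad\varpi_1 .
\]

We claim that $\SO=C\cap U_R$ is the set where $f_1f_2f_3\ne0$. Its image $\SO_2\subset\Fg_2$ is a
dense orbit with finite stabilizers. So $\SO$ meets each fibre over $\SO_2$ in a dense union of
finitely many $U_R$-orbits. These orbits are closed, and hence $\SO$ is the full inverse image of
$\SO_2$. Next, $\SO_2$ is affine, so its complement is a hypersurface. The components of this
hypersurface are defined by semi-invariants with independent weights, so there are at most three.
Since the weights of $f_1,f_2,f_3$ are independent, the claim follows.

Let $\epsilon$ be the quadratic character of $\BF_q^*$. The weight of each product $f_jf_k$ is
divisible by $2$. So the Kummer local system with trace function $\epsilon(f_jf_k)$ is
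$R$-equivariant on $\SO$. None of $f_1f_2$, $f_2f_3$, $f_1f_3$ is a square. For the first, this holds
because $Q$ is generically non-degenerate. For the others it follows from (6.2.1) and (6.2.2) below.
Thus $Z_R(u)$ has four components, and $Z_G(u)\subset R$. Our three local systems are the
restrictions of the three non-trivial ones on $C$. We write $Y_{12}$, $Y_{23}$, $Y_{13}$ for the
corresponding functions $Y_\iota$.

Put $x_1=m_{111}$, $x_2=m_{122}$ and $x_3=v_3$. Their roots $\al_4$, $\al_2+\al_4+\al_5$, $\al_7$ are
the images of $\al_2,\al_5,\al_7$ under $s_2s_4$. So they are the simple roots of a Levi subgroup
$L'$ conjugate to the cuspidal Levi subgroup $L$ of type $(3A_1)''$. On the regular elements of
$U_R\cap L'$, the trace of $\vf_0$ is $c\,\epsilon(x_1x_2x_3)$ for a constant $c$.

This constant does not depend on the element of $G^F$ used to conjugate $L$ to $L'$. Indeed,
$N_G(L)^F$ is generated by $L^F$ and by the $\dot y$ such that $y$ permutes $\al_2,\al_5,\al_7$. Such a
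$\dot y$ permutes the three elements $x_{\al_j}(1)$ by \cite[9.3.5]{Spr}.

\begin{stmt}{Theorem 6.2}
On $\SO^F$ we have
\[
Y_{12}=\epsilon(f_1f_2),\qquad Y_{23}=c\,\epsilon(f_2f_3),\qquad Y_{13}=c\,\epsilon(-f_1f_3).
\]
For the class $E_7(a_4)$ of the group of type $E_8$, the non-trivial local system has
$Y_\iota=\epsilon(f_1f_2)$ on the same set.
\end{stmt}

\begin{proof}
We apply Lemma 4.2 to three parabolic subgroups $P'\supset T$. Each is defined by a linear form $h$ on
the roots, as the subgroup with roots $\{h\ge0\}$. The table gives the values of $h$ on
$\al_1,\dots,\al_7$, and the coordinates which vanish on $U_R\cap P'$.
\[
\begin{array}{c|c|c}
&h&\text{vanishing coordinates}\\\hline
(1)&(-1,4,2,0,-4,3,0)&m_{112},\ m_{113},\ m_{212},\ v_1,\ a_2\\
(2)&(1,3,-2,0,-3,6,0)&m_{112},\ m_{211},\ m_{212},\ m_{222},\ a_1\\
(3)&(3,4,-2,1,-4,7,-1)&m_{112},\ m_{211},\ m_{212},\ m_{222},\ v_3
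\end{array}
\]
We perturb $h$ slightly, so that the Levi subgroup is $L'$ in (1) and (2), and $T$ in (3). This does
not change the last column.

In all three cases we may take for $m$ the point $m^0$ with $m_{111}=m_{122}=m_{221}=m_{213}=1$ and all
other entries zero. There $Q=y_1^2-y_2y_3$. So $f_1$ is not identically zero.

In case (1), the matrix $X=m(v)$ has $X_{11}=0$, $X_{21}=x_3m_{213}$ and $X_{12}=x_2v_2+x_3m_{123}$.
Moreover
\[
b_1\times b_2=a_1^2\,(0,\,-x_1m_{123},\,x_1x_2).
\]
So $m(b_1\times b_2)$ has first row zero, and its $(2,1)$-entry is $a_1^2x_1x_2m_{213}$. Hence
$f_2=-x_3m_{213}X_{12}$ and $f_3=-a_1^2x_1x_2m_{213}X_{12}$. Therefore
\begin{equation*}\tag{6.2.1}
f_2f_3=x_1x_2x_3\,(a_1m_{213}X_{12})^2 .
\end{equation*}

In cases (2) and (3) we have
\[
Q=x_1m_{221}\,y_1^2-x_2m_{213}\,y_2y_3+(\ast)y_1y_3+(\ast)y_3^2,
\]
so that $f_1=x_1m_{221}(x_2m_{213})^2$. In case (2), $f_2$ is not identically zero, and
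$b_1\times b_2=a_2^2\,(0,m_{213}m_{221},0)$. Thus $f_3=-a_2^2x_2x_3m_{213}^2m_{221}$, and
\begin{equation*}\tag{6.2.2}
-f_1f_3=x_1x_2x_3\,(a_2x_2m_{213}^2m_{221})^2 .
\end{equation*}
In case (3), $f_2=x_1m_{221}v_1^2$, so $f_1f_2$ is a square. At $m=m^0$ and $a=(1,0)$ we have
$f_3=-v_2$, so $f_3$ is not identically zero.

In each case $\SZ$ is thus non-empty. On it, the local system attached to $f_2f_3$, $f_1f_3$ or
$f_1f_2$ respectively is isomorphic to the cuspidal one, which is trivial in case (3). By Lemma 4.2, on
$\SZ^F$ we have $Y_{23}=c\,\epsilon(x_1x_2x_3)$ in case (1), $Y_{13}=c\,\epsilon(x_1x_2x_3)$ in case
(2), and $Y_{12}=1$ in case (3). The lemma identifies the Frobenius structures themselves, so this
gives the three formulas on all of $\SO^F$.

The assertion for $E_8$ follows from 4.3, since there $A_G(u)=A_M(u)\simeq\BZ/2$.
\end{proof}

This completes the proof of Theorem 1.6.

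\para{Remark 6.3}
Theorem 6.2 gives $Y_{12}Y_{13}=\epsilon(-1)Y_{23}$, whatever the choice of $\vf_0$. The pair
$(Y_{12},c\iv Y_{23})$ takes all four possible values on $\SO^F$. So if $c=\pm1$, as it is when $C_0$
contains a split element, the class $E_7(a_4)$ has a split element if and only if $q\equiv1\pmod4$.

\end{document}
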